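\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defn}{Definition}\newtheorem*{rem}{Remark}
\newtheorem*{thmA}{Theorem A}\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}\newtheorem*{corF}{Corollary F}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\form}[1]{\langle#1\rangle}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\numberwithin{equation}{section}

\begin{document}

\title{Permutation characters attached to quasi-primitive characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilde proved that $\bar\chi\chi$ is a permutation character $(1_U)^G$ when $\chi$ is a primitive character of odd degree of a solvable group $G$. We show that in any degree this holds exactly when $\chi(x)\neq0$ implies $\chi(x^2)\neq0$ for all $2$-elements $x$. For a quasi-primitive character of odd degree of an arbitrary finite group, it holds exactly when all ramified chief factors are abelian. We also answer Wilde's uniqueness question. In a solvable group the equation determines $U$ up to conjugacy if $\chi(1)$ is a prime power, but not in general, even when $\abs G$ is odd.
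\end{abstract}

\maketitle

\section{Introduction}
Throughout, $G$ is a finite group. A character $\chi\in\Irr(G)$ is called \emph{quasi-primitive} when its restrictions to normal subgroups are all homogeneous. Primitive characters have this property, and by Berger's theorem \cite[Theorem 11.33]{Isaacs1976} the two notions agree for solvable groups. Our subject is the equation
\begin{equation*}\bar\chi\chi=(1_U)^G,\tag{\dag}\end{equation*}
where $\chi$ is quasi-primitive and $U$ is a subgroup. Since $[\bar\chi\chi,1]=1$, it has a solution just when $\bar\chi\chi$ is a permutation character.

Wilde \cite[Theorem C]{Wilde} found a canonical conjugacy class of solutions under two hypotheses: $\chi(1)$ is odd, and $G$ is $\pi(\chi(1))$-solvable, that is, $p$-solvable for every prime $p$ dividing $\chi(1)$. His work builds on the factorizations of Ferguson and Turull \cite{FT} and is closely related to Isaacs' theory of fully ramified sections \cite{Isaacs1973}. Failures in even degree are known. Wilde observed that a primitive character of degree $2$ of $GL_2(3)$ is non-zero on an element whose square is a zero of the character, and Zhu \cite{ZhuWigner} proved that the full Clifford group in degree $2^n$ permutes no basis of the matrix algebra.

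We replace each of Wilde's hypotheses in turn by a necessary and sufficient condition. Theorem A allows any degree, and says that the obstruction seen in $GL_2(3)$ is the only one. Theorem B allows any finite group. Wilde also asked whether (\dag) can have solutions outside his canonical class, and Theorems C and D settle this.

The results are stated in Section 2. Section 3 examines a single chief factor; the main new step for the prime $2$ is Proposition \ref{even}. Theorems A and C are proved in Section 4, Theorem B in Section 5, and Theorem D in Section 6. Section 7 gives two examples which mark the limits of Theorems A and B. The classification of finite simple groups is needed only for the ``only if'' half of Theorem B.

\section{Statement of results}
We recall some terms from \cite{Wilde}. A subgroup $H\subseteq G$ is a \emph{complete intersection} if $G$ is $\pi(\abs{G:H})$-solvable and $H=\bigcap M_i$ for a (possibly empty) family of maximal subgroups with $\abs{G:H}=\prod\abs{G:M_i}$. Among the complete intersections on which $\chi$ has no zero, the maximal ones form a set denoted $\mathfrak M_0(\chi)$.

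\begin{thmA}
Let $\chi\in\Irr(G)$ be quasi-primitive, of any degree, and let $G$ be $\pi(\chi(1))$-solvable. The following are equivalent.
\begin{enumerate}
\item $\bar\chi\chi$ is a permutation character.
\item $\chi(x^2)\neq0$ for every $2$-element $x\in G$ with $\chi(x)\neq0$.
\end{enumerate}
When they hold, $\mathfrak M_0(\chi)$ is a single conjugacy class, and its members satisfy (\dag).
\end{thmA}
\begin{proof}See Section 4.\end{proof}

A character of odd degree has no zeros on $2$-elements. So (2) is then automatic, and we recover Wilde's theorem in full.

\begin{defn}
Let $\chi\in\Irr(G)$ be quasi-primitive, and for $N\vartriangleleft G$ let $\theta_N$ be the irreducible constituent of $\chi\vert_N$. A chief factor $K/L$ of $G$ is \emph{ramified} if $\theta_K(1)>\theta_L(1)$.
\end{defn}

The ratio $\theta_K(1)/\theta_L(1)$ divides both $\chi(1)$ and $\abs{K/L}$. Thus in a $\pi(\chi(1))$-solvable group every ramified chief factor is abelian. In odd degree, this is precisely the amount of solvability required.

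\begin{thmB}
Let $\chi$ be a quasi-primitive character of odd degree of any finite group $G$. Then $\bar\chi\chi$ is a permutation character if and only if every ramified chief factor of $G$ is abelian.
\end{thmB}
\begin{proof}See Section 5.\end{proof}

The ``if'' half uses only ideas already present in \cite{Isaacs1973,FT,Wilde}. The substance of Theorem B is the converse.

In Remark 2 after Theorem F of \cite{Wilde}, it is left open whether a subgroup outside $\mathfrak M_0(\chi)$ can satisfy (\dag). It cannot if only one prime divides $\chi(1)$, but two primes are enough.

\begin{thmC}
Let $G$ be $p$-solvable, and let $\chi\in\Irr(G)$ be quasi-primitive of $p$-power degree. Then all subgroups satisfying (\dag) are conjugate.
\end{thmC}
\begin{proof}See Section 4.\end{proof}

\begin{thmD}
There exist a $\{3,5\}$-group $G$, a primitive $\chi\in\Irr(G)$ and non-conjugate subgroups $U_1,U_2$ such that $\bar\chi\chi=(1_{U_1})^G=(1_{U_2})^G$.
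\end{thmD}
\begin{proof}See Section 6.\end{proof}

Here are two consequences of Theorem A.

\begin{corE}
Let $\chi$ be a primitive character of a solvable group. If $\bar\chi\chi$ restricts to a permutation character of every cyclic $2$-subgroup, then it is a permutation character.
\end{corE}
\begin{proof}
A point fixed by $x$ is fixed by $x^2$, so condition (2) of Theorem A holds.
\end{proof}

\begin{corF}
If $G$ is solvable of $2$-length at most $1$, then (\dag) has a solution for every primitive $\chi\in\Irr(G)$.
\end{corF}
\begin{proof}See Section 4.\end{proof}

\begin{rem}
The group $GL_2(3)$ has $2$-length $2$, so Corollary F is sharp. For even degree in a non-solvable group we have no exact criterion. The natural guess is condition (2) of Theorem A together with the condition of Theorem B. Section 7 shows that this combination is neither necessary nor sufficient.
\end{rem}

\section{Properties of ramified chief factors}
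We use matrix algebras in place of the central extensions in \cite{FT,Wilde}. By a \emph{$G$-algebra} we mean an algebra $A\cong M_d(\C)$ on which $G$ acts by automorphisms. Each $g$ acts as conjugation by a matrix $P_g$ of finite order. So the character of $A$ is $\alpha(g)=\abs{\mathrm{tr}\,P_g}^2\geq0$.

Call $A$ \emph{quasi-primitive} if $A^G=\C$ and the fixed algebra $A^N$ is simple for every $N\vartriangleleft G$. Call a chief factor $K/L$ \emph{ramified} if $A^K\neq A^L$. When $A$ is the algebra of linear maps of a module affording $\chi\in\Irr(G)$, we have $\alpha=\bar\chi\chi$, and both terms have their earlier meaning.

Conversely, let $A=M_d(\C)$ be quasi-primitive. The pairs $(g,P)\in G\times SL_d(\C)$ such that $P$ induces $g$ form a central extension of $G$ by a group of order $d$. On it, $\chi(g,P)=\mathrm{tr}\,P$ is a quasi-primitive character, and $\bar\chi\chi$ is the inflation of $\alpha$.

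\begin{lem}\label{mean}
If $A^G=\C$ and $\alpha$ agrees with $(1_U)^G$ on $U$, then $\alpha=(1_U)^G$.
\end{lem}
\begin{proof}
We have $\alpha\geq(1_U)^G$ everywhere, and both have mean value $1$.
\end{proof}

Let $A$ be quasi-primitive and let $X=K/L$ be ramified. Let $B$ be the centralizer of $A^K$ in $A^L$. Then $B$ is a $G$-algebra, and
\begin{equation}\label{factor}
A^L=B\otimes A^K,\qquad B^K=\C .
\end{equation}
Since $X$ is a chief factor and $B\neq\C$, the action of $X$ on $B$ is faithful. Write $\beta$ for the character of $B$.

\emph{For the rest of this section $X$ is an abelian $p$-group.} Put $V=\Irr(X)$, written additively, and let $B_v$ be the $v$-eigenspace of $X$ on $B$. The next two lemmas are well known in other language; compare \cite{Isaacs1973} and \cite[Sections 3 and 5]{Wilde}.

\begin{lem}\label{weights}
Each $B_v$ is spanned by a unit $T_v$. The equation $T_vT_w=\form{v,w}T_wT_v$ defines a non-degenerate $G$-invariant alternating form $V\times V\to\C^\times$. For $g\in G$, the equation $T_v^g=\epsilon_g(v)T_v$ defines a linear character $\epsilon_g$ of $C_V(g)$, and
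$$\beta(g)=\begin{cases}\abs{C_X(g)}&\text{if }\epsilon_g=1,\\0&\text{otherwise.}\end{cases}$$
\end{lem}
\begin{proof}
The units of $B$ inducing elements of $X$ commute up to scalars, so each lies in some $B_v$. Their span is a semisimple algebra with centralizer $B^X=\C$, and hence is $B$. Therefore every non-zero $B_v$ contains a unit, and has dimension $\dim B_0=1$. The $v$ with $B_v\neq0$ form a subgroup, which is $V$ because $X$ acts faithfully. The form is non-degenerate because $Z(B)=\C$. Finally $B_v^g=B_{vg}$, so $\beta(g)=\sum_{v\in C_V(g)}\epsilon_g(v)$, and $\abs{C_V(g)}=\abs{C_X(g)}$.
\end{proof}

In particular $\abs X=\dim B$ is a square, so the chief factor $X$ is not central. As $\mathbf O_p(G/C_G(X))=1$, it follows that
\begin{equation}\label{coprime}
\mathbf O_{p'}(G/C_G(X))\neq1\quad\text{if $G$ is $p$-solvable.}
\end{equation}

An \emph{affine set} for $X$ is a $G$-set on which $L$ acts trivially and $X$ acts regularly. Such a set is primitive. An element $g$ which fixes a point of it fixes exactly $\abs{C_X(g)}$ points.

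\begin{lem}\label{odd}
If $p$ is odd, then $\beta$ is the permutation character of an affine set for $X$.
\end{lem}
\begin{proof}
A complex twisted group algebra of $V$ is determined, as a graded algebra, by its commutator form. So the basis $\{T_v\}$ can be scaled to satisfy $T_vT_w=\form{v,w}^{(p+1)/2}T_{v+w}$. Two such bases differ by a character of $V$, that is, by the action of a unique element of $X$. They therefore form an affine set. An element $g$ fixing one of these bases permutes its members, so $\epsilon_g=1$. Now apply Lemmas \ref{weights} and \ref{mean}.
\end{proof}

When $p=2$, we say that $g$ is \emph{reversing} on $X$ if it interchanges two vectors $v,w\in V$ with $\form{v,w}=-1$. This property passes to odd powers of $g$, and depends only on the coset $gK$.

\begin{lem}\label{powers}
Let $p=2$ and $\beta(g)\neq0$. Then:
\begin{enumerate}
\item $\beta(g^m)\neq0$ for all odd $m>0$.
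\item $\beta(g^2)=0$ if and only if $g$ is reversing on $X$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $v\in C_V(g^m)$, and put $w=v+vg+\dots+vg^{m-1}\in C_V(g)$. Since $\epsilon_{g^m}$ is $g$-invariant, $\epsilon_{g^m}(v)^m=\epsilon_{g^m}(w)=\epsilon_g(w)^m=1$. But $\epsilon_{g^m}(v)=\pm1$, so $\epsilon_{g^m}(v)=1$.

(2) Let $v\in C_V(g^2)$. Then $v+vg\in C_V(g)$, so $g$ fixes $T_vT_v^g$. Thus
$$T_vT_v^g=T_v^gT_v^{g^2}=\epsilon_{g^2}(v)\,T_v^gT_v .$$
Hence $\epsilon_{g^2}(v)=\form{v,vg}$, and Lemma \ref{weights} gives the result.
\end{proof}

\begin{prop}\label{even}
Let $p=2$ and suppose $\mathbf O_{2'}(G/C_G(X))\neq1$. There is an affine set $\Omega$ for $X$ with the following property: if $g$ fixes a point of $\Omega$ and no power of $g$ is reversing on $X$, then $\beta(g)\neq0$.
\end{prop}
\begin{proof}
Work in the group $\bar G\supseteq X$ induced by $G$ on $B$. An element centralizing $V$ multiplies the $T_v$ by a character of $V$, and so acts like an element of $X$. Hence $\bar G/X\cong G/C_G(X)$. Let $R/X=\mathbf O_{2'}(\bar G/X)$, and let $\Omega$ be the set of complements to $X$ in $R$. If $O\in\Omega$, then $C_X(O)=1$ and $C_V(O)=0$, because $X$ is a faithful simple module for $\bar G/X$. By the Schur--Zassenhaus theorem, $\Omega$ is an affine set.

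Suppose $g$ normalizes $O$ and has no reversing power. Let $v\in C_V(g)$ and $\epsilon=\epsilon_g(v)=\pm1$. We must show that $\epsilon=1$.

Let $\Delta=\{w_1,\dots,w_s\}$ be the $O$-orbit of $v$, ordered by the subscripts. Note that $s$ is odd. The stabilizer $O_v$ has odd order and acts on $B_v$ by signs, so it acts trivially. We may therefore scale the $T_w$, for $w\in\Delta$, so that $O$ permutes them. For $o\in O$ we have $T_v^{og}=(T_v^g)^{o^g}=\epsilon T_v^{o^g}$. Thus $g$ permutes $\Delta$, and $T_w^g=\epsilon T_{wg}$ for all $w\in\Delta$.

The sum of the vectors in $\Delta$ lies in $C_V(O)=0$. So $z=T_{w_1}\cdots T_{w_s}$ is a non-zero scalar, and
$$z=z^g=\epsilon^sT_{w_1g}\cdots T_{w_sg}=\epsilon(-1)^\iota z.$$
Here $\iota$ counts the pairs $\{w,w'\}\subseteq\Delta$ with $\form{w,w'}=-1$ whose order is inverted by $g$. Consider an orbit of $\form g$, of length $m$, on the unordered pairs with $\form{w,w'}=-1$. Since $g^m$ is not reversing, it fixes both members of each pair in the orbit. So an even number of inversions occurs on going once round the orbit. Hence $\iota$ is even and $\epsilon=1$.
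\end{proof}

\section{Proof of Theorems A and C}
Let $\chi\in\Irr(G)$ be quasi-primitive with all ramified chief factors abelian, and let $A$ be the corresponding $G$-algebra. Let $X_i=K_i/L_i$, for $1\leq i\leq n$, be the ramified factors of a chief series, in ascending order, and let $\beta_i$ be the associated characters. By \eqref{factor}, $\bar\chi\chi=\beta_1\cdots\beta_n$, and $A^{K_i}$ has character $\beta_{i+1}\cdots\beta_n$. Consequently
\begin{equation}\label{coset}
(\beta_{i+1}\cdots\beta_n)(g)=\frac1{\abs{K_i}}\sum_{y\in gK_i}\abs{\chi(y)}^2 .
\end{equation}

\begin{prop}\label{product}
In this situation, assume condition (2) of Theorem A, and assume that $\mathbf O_{2'}(G/C_G(X_i))\neq1$ whenever $\abs{X_i}$ is even. Let $\Omega_i$ be the affine set for $X_i$ given by Lemma \ref{odd} or Proposition \ref{even}. Then $G$ is transitive on $\Omega=\prod\Omega_i$, with permutation character $\bar\chi\chi$.
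\end{prop}
\begin{proof}
The group $K_i$ is transitive on $\Omega_i$ and trivial on $\Omega_j$ for $j>i$. So $G$ is transitive on $\Omega$. Let $U$ be a point stabilizer. We show by downward induction on $i$ that $\beta_i$ has no zero on $U$. If $\abs{X_i}$ is odd, this follows from Lemma \ref{odd}. If $\abs{X_i}$ is even, then by Proposition \ref{even} it is enough to show that no element of $U$ is reversing on $X_i$.

Suppose $u\in U$ is reversing on $X_i$. By induction and \eqref{coset}, some $y\in uK_i$ has $\chi(y)\neq0$. Choose an odd power $x$ of $y$ which is a $2$-element. By Lemmas \ref{odd} and \ref{powers}(1), every $\beta_j(x)$ is non-zero, so $\chi(x)\neq0$. However $x$ is reversing on $X_i$, so $\beta_i(x^2)=0$ by Lemma \ref{powers}(2). Then $\chi(x^2)=0$, against the hypothesis.

For $u\in U$ we now have $\abs{\chi(u)}^2=\prod\abs{C_{X_i}(u)}=(1_U)^G(u)$, and Lemma \ref{mean} finishes the proof.
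\end{proof}

To identify $U$ we isolate an argument from Wilde's proof of his Theorem C. It rests on these standard facts \cite[Lemmas 4.7 and 4.9]{Wilde}. If $M$ is maximal in $G$ with core $N$, and $G$ is $\pi(\abs{G:M})$-solvable, then $G/N$ has a unique minimal normal subgroup, and this is regular on the cosets of $M$. Moreover, every maximal subgroup with core $N$ is conjugate to $M$.

\begin{lem}\label{complete}
Let $M$ be as above, and let $H$ be a complete intersection in $G$. If each element of $H$ fixes a coset of $M$, then $H$ fixes a coset of $M$.
\end{lem}
\begin{proof}
Let $H$ be the complete intersection of $M_1,\dots,M_m$, with cores $N_1,\dots,N_m$. For $i\neq j$ we have $M_iM_j=G$, so $M_i$ and $M_j$ are not conjugate, and $N_i\neq N_j$. If every $N_j$ properly contains $N$, then $H/N$ contains the regular normal subgroup of $G/N$, which is impossible. If some $N_j=N$, then $M_j$ is conjugate to $M$ and we are done.

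Otherwise, take $N_1$ minimal among those $N_j$ which do not contain $N$. Then $M_1$ contains none of $N,N_2,\dots,N_m$. So it induces the same permutation group as $G$ on the cosets of each of $M,M_2,\dots,M_m$. Thus $M\cap M_1$ is maximal in $M_1$, and $H$ is a complete intersection in $M_1$. Induction on $\abs G$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
Clearly (1) implies (2). Assume (2). The ramified chief factors are abelian and \eqref{coprime} holds, so Proposition \ref{product} gives (1).

A point stabilizer $U$ in $\Omega$ is a complete intersection, because the $\Omega_i$ are primitive, and $\chi$ has no zero on $U$. Let $H$ be any complete intersection on which $\chi$ has no zero. Each element of $H$ fixes a point of $\Omega$. By Lemma \ref{complete}, $H$ fixes a point in every $\Omega_i$, so it lies in a conjugate of $U$. Hence $\mathfrak M_0(\chi)$ is the class of $U$.
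\end{proof}

\begin{proof}[Proof of Corollary F]
The subgroup $\mathbf O_{2',2}(G)$ has odd index and centralizes all $2$-chief factors, so no element is reversing. By Lemmas \ref{odd} and \ref{powers}(2), condition (2) of Theorem A holds.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose $\bar\chi\chi=(1_H)^G$. Then Proposition \ref{product} applies, and every element of $H$ fixes a point of $\Omega$. Since $\abs{G:H}=\abs\Omega$, it suffices to show that $H$ fixes a point of each $\Omega_i$.

Use bars for images in the symmetric group on $\Omega_i$, and put $X=X_i$. Then $\bar H\cap X=1$. Let $R/X=\mathbf O_{p'}(\bar G/X)$, which is non-trivial by \eqref{coprime}. The group $R\cap\bar H$ has $p$-power index in $R$ and meets $X$ trivially, so it is a complement to $X$ in $R$. By the Schur--Zassenhaus theorem it is a point stabilizer in $R$. It has exactly $\abs{C_X(R)}=1$ fixed point. As $\bar H$ normalizes $R\cap\bar H$, it fixes this point.
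\end{proof}

\section{Proof of Theorem B}
Let $S$ be a non-abelian simple group. Call a prime divisor $r$ of $\abs S$ \emph{cyclic} if the Sylow $r$-subgroups of $S$ are cyclic. The following lemma is obtained from the list of maximal subgroups of odd index by the usual method of primitive prime divisors (compare \cite{DL}).

\begin{lem}\label{simple}
Suppose $S$ has a proper subgroup $M$ whose index is odd and is divisible by no cyclic prime. Then $S$ is alternating, or is one of $L_6(2)$, $U_4(2)$, $\Omega_8^+(2)$, $McL$.
\end{lem}
\begin{proof}
We may take $M$ maximal. First let $S$ be the Tits group or a sporadic group other than $McL$. Put $r=13,17,19$ for $Co_1,Fi_{23},Th$ respectively, and otherwise let $r$ be the largest prime divisor of $\abs S$. Then $r^2\nmid\abs S$, and the lists in \cite{Atlas,Wilson} show that no maximal subgroup of odd index has order divisible by $r$.

Now let $S$ be of Lie type over $\F_q$, with $q=p^a$. We regard $Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $A_6$, $U_3(3)$ and $L_2(8)$. If $S=L_2(q)$, all odd prime divisors of $q^2-1$ are cyclic. So $\abs{S:M}$ divides $q$, and $q\neq p$. By Galois' theorem on subgroups of index at most $q$, we get $q=9$ and $S\cong A_6$.

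In the other cases, let $e\geq3$ be the largest integer such that the cyclotomic polynomial $\Phi_e$ occurs in the order formula for $S$. For $i\geq3$, let $r_i$ be a prime modulo which $p$ has order $ai$. By Zsigmondy's theorem it exists unless $q^i=64$, and $r_i\equiv1\pmod{ai}$. Since $\Phi_e$ occurs only once, $r_e$ is cyclic. For the same reason $r_3$ is cyclic in $L_4(q)$, $P\Omega_8^+(q)$ and $G_2(q)$, and $r_m$ is cyclic in $\Omega_{2m+1}(q)$ and $P\Omega_{2m}^+(q)$ for odd $m\geq3$.

If $p=2$, then $M$ is parabolic, and its order is not divisible by any $r_e$. So $q^e=64$, and $S$ is one of $L_6(2)$, $U_4(2)$, $\Omega_8^+(2)$, $L_3(4)$, $Sp_6(2)$. In the last two groups, each parabolic index is divisible by one of the cyclic primes $5$ and $7$.

Let $p$ be odd. By Liebeck and Saxl \cite{LS} and Kantor \cite{Kantor} (see \cite{Maslova} for the classical groups), $M$ is, up to an automorphism of $S$, of one of the following five kinds. We write $n$ for the dimension of the natural module of a classical group, with $n\geq7$ in the orthogonal case.

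(a) \emph{A subfield subgroup for a field extension of odd prime degree.} Here $r_e\nmid\abs M$.

(b) \emph{One of the other subgroups of an exceptional group listed in \cite{LS}.} None of these has order divisible by $r_e$, unless $S=G_2(q)$. In that case none has order divisible by $r_3r_6$.

(c) \emph{The stabilizer of a subspace, non-degenerate unless $S$ is linear.} Since $r_e$ divides $\abs M$, the possibilities are as follows.
$$\begin{array}{lll}
S&\text{type of }M&\abs{S:M}\\ \hline
U_n(q),\ n\text{ even}&GU_1\times GU_{n-1}&q^{n-1}(q^n-1)/(q+1)\\
\Omega_{2m+1}(q)&O_1\times O^-_{2m}&q^m(q^m-1)/2\\
P\Omega^+_{2m}(q)&O_1\times O_{2m-1}&q^{m-1}(q^m-1)/2\\
P\Omega^+_{2m}(q)&O^-_2\times O^-_{2m-2}&q^{2m-2}(q^m-1)(q^{m-1}-1)/(2q+2)
\end{array}$$
The first index is even. The others are even when $m$ is even, and divisible by $r_m$ when $m$ is odd.

(d) \emph{The stabilizer of a decomposition into subspaces of equal dimension, orthogonal unless $S$ is linear.} An element of order $r_e$ must move some summand, so $n\geq r_e\geq e+1$. This forces $S=\Omega_n(q)$ or $P\Omega_n^+(q)$, with $n\leq e+2$ and summands of dimension $1$. Then $\abs M$ divides $2^nn!$, whose $r_e$-part is at most $e+1$. If $e>6$, Feit's theorem \cite[Theorem A]{Feit} provides a choice of $r_e$ with $r_e>e+1$ or $r_e^2\mid q^e-1$, a contradiction. So $n\leq8$, and $\abs M$ has no prime divisor greater than $7$. But $r_3$ and $r_6$ are distinct cyclic primes, both at least $7$.

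(e) \emph{One of the remaining subgroups in small dimension.} The subgroups $\Omega_7(2)\subset\Omega_7(q)$ and $\Omega_8^+(2)\subset P\Omega_8^+(q)$ are excluded as at the end of (d). The subgroup $M_{10}\subset U_3(5)$ has order prime to $7$. The subgroups $2^4.A_6$ and $PSp_4(q).2$ have order prime to $r_3$ in $L_4(q)$, and prime to $r_6$ in $U_4(q)$. Finally there is $2^4.A_5\subset PSp_4(q)$. All prime divisors of the odd number $(q^2+1)/2$ are cyclic, so this number divides $15$. Thus $q=3$ and $S\cong U_4(2)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The ``if'' half is a case of Proposition \ref{product}, as all the $\abs{X_i}$ are odd.

For the converse, let $A$ be a quasi-primitive $G$-algebra of odd dimension with character $\alpha=(1_U)^G$. Suppose $K/L$ is ramified and non-abelian. Replacing $A,G,U$ by $A^L,G/L,UL/L$, we may assume $L=1$. Then $K=S_1\times\dots\times S_k$, where each $S_j$ is isomorphic to a simple group $S$.

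By \eqref{factor}, the action of $K$ on $B$ comes from an irreducible character $\theta_1\times\dots\times\theta_k$ of the product of the universal covers of the $S_j$. Put $f=\alpha/\alpha(1)$. For $x_j\in S_j$ we have
$$f(x_1\cdots x_k)=\prod_jf(x_j),\qquad f(x_j)=\abs{\theta_j(x_j)}^2/\theta_j(1)^2,$$
where $\theta_j$ is evaluated on any lift. The class function $f$ has mean $\theta_j(1)^{-2}$ on $S_j$. So the $\theta_j$ have a common degree $d$, which is odd and greater than $1$. Also $f(x)$ is the proportion of $g\in G$ with $x\in U^g$. Hence for each normal subset $\mathcal C$ of $G$,
\begin{equation}\label{count}
\abs{U\cap\mathcal C}=\sum_{x\in\mathcal C}f(x).
\end{equation}

\emph{Step 1: $S\cong A_n$ with $n\geq11$.} Taking $\mathcal C=K$ gives $\abs{K:U\cap K}=d^{2k}$. Therefore $d^2$ divides $\abs S$, and $U_j=U\cap S_j$ has index in $S_j$ dividing $d^{2k}$. Moreover $U_j\neq S_j$, since the non-linear character $\theta_j$ has a zero.

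Let $r$ be a cyclic prime, so that $r$ does not divide the order of the multiplier of $S$. By Blau's theorem \cite{Blau}, distinct Sylow $r$-subgroups of $S$ intersect trivially. A defect group is an intersection of two Sylow subgroups, so the $r$-block of $\theta_j$ has defect zero or full defect. Defect zero is impossible because $d^2$ divides $\abs S$. Characters in blocks with cyclic defect groups have height zero, so $r\nmid d$. Thus Lemma \ref{simple} applies to $U_j$.

For the four named groups of that lemma, $d$ would divide $63$, $9$, $45$ or $135$ respectively. Their covers have no non-linear irreducible characters of such degrees \cite{Atlas}. For $A_n$ with $n\leq10$, the only odd degrees $d>1$ with $d^2$ dividing $\abs S$ are $d=3$ for $A_6$ and $d=9$ for $A_{10}$. Neither group has a proper subgroup of $3$-power index. This completes Step 1.

Since $d$ is odd, each $\theta_j$ is now a character of $A_n$ itself. Let $r$ be the largest prime not exceeding $n$. Then $r\geq2n/3+2$. This is checked directly for $11\leq n<30$, and for $n\geq30$ we have $r>5n/6$ by \cite{Nagura}. In particular $r$ is cyclic.

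\emph{Step 2: $U_j$ has an orbit $\Delta_j$, of size $m_j\geq r$, with $\Alt(\Delta_j)\subseteq U_j$.} The group $U_j$ contains an $r$-cycle. Let $\Delta_j$ be the orbit containing its support. As $r>n/2$, the action on $\Delta_j$ is primitive. Since $U_j$ has odd index, it contains four-groups acting regularly on each of $\lfloor n/4\rfloor$ disjoint $4$-sets, and one of these sets lies in $\Delta_j$. By a theorem of Jordan, a primitive group of degree greater than $8$ containing a double transposition contains the alternating group \cite[Section 3.3]{DM}. So the normal closure of the $r$-cycle in $U_j$ is $\Alt(\Delta_j)$.

\emph{Step 3: the $m_j$ are equal.} The number of elements of order $r$ in $U_j$ is $c_j=\binom{m_j}r(r-1)!$. The normal subgroup $\prod U_j$ of $U\cap K$ has index prime to $r$, so it contains all the $r$-elements of $U\cap K$. Let $\nu$ be the sum of $f$ over the elements of order $r$ in $S_j$; it is independent of $j$. For each $i$, apply \eqref{count} to the set of $x\in K$ with $x^r=1$ and exactly $i$ non-trivial components. This gives the polynomial identity
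$$\prod_j(1+c_jT)=(1+\nu T)^k .$$
So all $c_j$ equal $\nu$, and Step 3 follows. Put $t=n-m_j$. Then $t\geq1$ and $n\geq3t+6$.

\emph{Step 4: a contradiction.} Every subgroup $U^g\cap S_1$ is $G$-conjugate to some $U_j$. So it stabilizes a $t$-set and contains the alternating group on the complement. As $g$ runs over $G$, all $t$-sets occur equally often.

Suppose $x\in S_1$ has exactly $b\geq2$ fixed points, and all its other cycles are longer than $t$. Then $x\in U^g$ if and only if $x$ fixes that $t$-set pointwise. Hence
$$\abs{\theta_1(x)}^2/d^2=f(x)=\binom bt\Big/\binom nt .$$
Since $b\geq2$, the class of $x$ in $A_n$ is rational. So this number is a rational square.

If $t=1$, take a $3$-cycle and a double transposition. We find that $(n-3)(n-4)$ is a square, which is false. If $t\geq2$, each $b$ with $t\leq b\leq t+4$ can occur: we have $n-b\geq2t+2$, and we use one or two long cycles according to parity. Thus
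$$\binom{t+1}t\Big/\binom tt=t+1\quad\text{and}\quad\binom{t+4}t\Big/\binom{t+3}t=\frac{t+4}4$$
are rational squares. But $t+1$ and $t+4$ cannot both be squares when $t>0$.
\end{proof}

\section{Proof of Theorem D}
For an $H$-module $W$, let $H^1_*(H,W)$ consist of the classes in $H^1(H,W)$ which vanish on all cyclic subgroups. Such classes are a known source of subgroups with equal permutation characters; see \cite{Perlis}. The functor $H^1_*(H,-)$ commutes with direct sums and with extension of the field. Inflation along an epimorphism embeds one such group in the other. By Mackey's formula, Shapiro's isomorphism carries $H^1_*(H_0,W)$ into $H^1_*(H,W^H)$ for $H_0\subseteq H$. Another use of Mackey's formula shows that for subgroups $I,U\subseteq\Gamma$ and an $I$-module $W$,
\begin{equation}\label{shapiro}
H^1_*(I\cap U,W)\neq0\quad\Longrightarrow\quad H^1_*(U,W^\Gamma)\neq0 .
\end{equation}
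In this section $k$ is an algebraic closure of $\F_3$.

\begin{lem}\label{cocycle}
There exist a $\{3,5\}$-group $E$, a core-free subgroup $P$ and a simple $kE$-module $W$ with $H^1_*(P,W)\neq0$.
\end{lem}
\begin{proof}
Let $Q$ be extraspecial of order $5^3$ and exponent $5$. Let $E_0=Q\rtimes C_3$, where $C_3$ centralizes $Z(Q)$ and has no non-trivial fixed point on $Q/Z(Q)$. A faithful simple $kQ$-module, of dimension $5$, extends to an $E_0$-module $W_0$. Representatives of $Q/Z(Q)$ give a basis of $\mathrm{End}(W_0)$, so as a $C_3$-module this is the sum of $k$ and a free module. Hence a generator of $C_3$ has just one Jordan block of size less than $3$ on $W_0$. Its blocks therefore have sizes $2$ and $3$.

Put $E=E_0^4$, and let $W$ be the outer tensor product of four copies of $W_0$. Identify the core-free subgroup $C_3^4$ with $\F_3^4$. The restriction of $W$ to it has a direct summand $J$, the tensor product of the blocks of size $2$. We can realize $J$ as the space of functions $\F_3^4\to k$ of degree at most $1$ in each of $x_1,\dots,x_4$, with action by translation.

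Let $P$ be the common kernel of
$$y=x_1+x_3+x_4\quad\text{and}\quad z=x_2+x_3-x_4 .$$
Each non-zero vector in $P$ has exactly three non-zero coordinates. With $f=x_1^2$, the map $c\mapsto f^c-f$ is a cocycle $P\to J$. It is a coboundary on a subgroup just when that subgroup fixes a function in $f+J$.

Let $0\neq c\in P$. If $c_1=0$, then $c$ fixes $f$. If $c$ has support $\{1,i,j\}$, then it fixes $(x_1-c_1c_ix_i)(x_1-c_1c_jx_j)\in f+J$. So the class of the cocycle lies in $H^1_*(P,J)$.

A $P$-invariant function has the form $h(y,z)$. Suppose it lies in $f+J$. Setting $x_3=x_4=0$ shows that $h=y^2+\gamma yz+(\text{terms of degree at most }1)$ for some $\gamma\in k$. The coefficients of $x_3^2$ and $x_4^2$ are then $1+\gamma$ and $1-\gamma$, and they cannot both vanish. So the class is non-zero.
\end{proof}

\begin{lem}\label{extend}
Let $\Gamma\neq1$ be a $\{3,5\}$-group having a quasi-primitive algebra $A$ with character $(1_U)^\Gamma$. Let $X$ be a faithful simple $\F_p\Gamma$-module, where $p=3$ or $5$. Then $G=X\rtimes\Gamma$ has a quasi-primitive algebra with character $(1_U)^G$.
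\end{lem}
\begin{proof}
The Brauer character $\varphi$ of $X$ satisfies $\varphi(g^p)=\varphi(g)$. Each of $3$ and $5$ is a primitive root modulo all powers of the other, so $\varphi(g^{-1})=\varphi(g)$, and $X$ is self-dual. Over an algebraic closure, $X$ is a direct sum of non-trivial simple modules. None of these is self-dual, as $\abs\Gamma$ is odd. So they occur in dual pairs, and there is a non-zero invariant alternating form. There is then such a form $b$ over $\F_p$ as well, and it is non-degenerate because $X$ is simple.

Let $B$ be the algebra with basis $\{T_v:v\in X\}$ and product $T_vT_w=\zeta^{b(v,w)}T_{v+w}$, where $\zeta$ has order $p$. It is a full matrix algebra. Let $\Gamma$ permute the basis, and let $x\in X$ act as conjugation by $T_x$. Then $B$ is a $G$-algebra with $B^X=\C$, and its character is $(1_\Gamma)^G$ by Lemma \ref{mean}. So $B\otimes A$ has character $(1_\Gamma)^G(1_{XU})^G=(1_U)^G$. Every non-trivial $N\vartriangleleft G$ contains $X$, so $(B\otimes A)^N=A^N$. Hence $B\otimes A$ is quasi-primitive.
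\end{proof}

\begin{proof}[Proof of Theorem D]
Let $D=C_3$ act by multiplication on $Y=\F_{25}$. If $T$ is a transitive permutation group on $\Delta$, then $Y^\Delta$ is a faithful simple $\F_5[D\wr T]$-module. The stabilizer of a non-zero vector supported at one coordinate $\delta$ projects onto $T_\delta$. The same holds in the dual module. Take $E,P,W$ from Lemma \ref{cocycle}. We apply Lemma \ref{extend} three times.

First let $\Delta_1$ be the set of cosets of $P$ in $E$. Put $H=D\wr E$ and $\Gamma_1=Y^{\Delta_1}\rtimes H$. Starting from the $H$-algebra $\C$, we obtain a quasi-primitive $\Gamma_1$-algebra with character $(1_H)^{\Gamma_1}$. Let $0\neq v\in Y^{\Delta_1}$ be supported at the coordinate $P$. Then $H\cap H^v=C_H(v)$ projects onto $P$. Viewing $W$ as an $H$-module, we have $H^1_*(H\cap H^v,W)\neq0$.

Next let $\Delta_2$ be the set of cosets of $H$ in $\Gamma_1$. Put $R=D\wr\Gamma_1$, $N=Y^{\Delta_2}$ and $\Gamma_2=N\rtimes R$. Let $U$ be the pre-image of $H^v$ in $R$. By inflation, $R$ has a quasi-primitive algebra with character $(1_U)^R$. So $\Gamma_2$ has one with character $(1_U)^{\Gamma_2}$.

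Let $\lambda:N\to k^\times$ be a non-trivial homomorphism factoring through the coordinate $H\in\Delta_2$. Its stabilizer $R_\lambda$ projects onto $H$. Make $W$ a module for $I=NR_\lambda$, with $N$ acting by $\lambda$ and $R_\lambda$ acting through $H$. By Clifford theory $W^{\Gamma_2}$ is simple. The group $I\cap U=R_\lambda\cap U$ projects onto $H\cap H^v$, so \eqref{shapiro} gives $H^1_*(U,W^{\Gamma_2})\neq0$. Choose a simple $\F_3\Gamma_2$-module $X$ such that $W^{\Gamma_2}$ is a summand of $X\otimes k$. Then $H^1_*(U,X)\neq0$. Also $X$ is faithful, since the unique minimal normal subgroup $N$ acts non-trivially.

Finally, $\Gamma_3=X\rtimes\Gamma_2$ has a quasi-primitive algebra with character $(1_U)^{\Gamma_3}$. Let the cocycle $\delta$ represent a non-zero class in $H^1_*(U,X)$, and put $U_\delta=\{u\delta(u):u\in U\}$. Each $u\delta(u)$ is $X$-conjugate to $u$. So $U$ and $U_\delta$ meet each conjugacy class in the same number of elements, and they have the same permutation character. But $U$ fixes a coset of $\Gamma_2$, whereas $U_\delta$ does not, because $\delta$ is not a coboundary. So they are not conjugate.

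Let $G$ be the central extension of $\Gamma_3$ described in Section 3, with its quasi-primitive character $\chi$, and let $U_1,U_2$ be the pre-images of $U,U_\delta$. The kernel of the extension has order $\abs{\Gamma_3:U}^{1/2}$, so $G$ is a solvable $\{3,5\}$-group. By Berger's theorem $\chi$ is primitive.
\end{proof}

\section{Two examples}

\begin{ex}
\emph{In even degree, (\dag) can hold with a non-abelian ramified factor.} Let $e_1,\dots,e_{12}$ be the standard basis of $\mathbb R^{12}$, and let $h_1,\dots,h_{12}$ be the columns of a Hadamard matrix. The orthogonal maps preserving both $\{\pm e_i\}$ and $\{\pm h_j\}$ form the group $G=2.M_{12}$, which is transitive on the $144$ pairs $(\mathbb Re_i,\mathbb Rh_j)$ \cite{Hall}. Let $p_i$ and $q_j$ be the orthogonal projections onto these lines. Then $p_iq_j$ is a non-zero multiple of $e_ih_j^{\mathsf T}$. So the $p_iq_j$ form a basis of the matrix algebra, permuted transitively by $G$. Hence the natural character $\chi$ is irreducible and satisfies (\dag). As $G$ is quasisimple, $\chi$ is quasi-primitive and $G/Z(G)$ is ramified.
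\end{ex}

\begin{ex}
\emph{There is a quasi-primitive $\chi$ of degree $2^{12}$, with abelian ramified factors and satisfying condition (2) of Theorem A, for which (\dag) has no solution.}

The projections onto the $64$ Hoggar lines form a basis of $M_8(\C)$. It is permuted doubly transitively by a group $2^6\rtimes H_1$ with $H_1=U_3(3)$ \cite[Section 3]{ZhuSIC}. Let $V_1=\F_2^6$ be the symplectic module of Lemma \ref{weights}, with form $(-1)^{b_1}$. It is the absolutely simple $6$-dimensional module of $H_1\cong G_2(2)'$. By Lemma \ref{powers}(2), no element of $H_1$ is reversing. Since $H_1$ is transitive on the non-zero vectors, it fixes no quadratic form polarizing to $b_1$.

Let $H_2=SL_2(4)$ act on $V_2=\F_4^2$, viewed over $\F_2$, with the form $b_2=\mathrm{Tr}\circ\det$. Then $V=V_1\otimes V_2$ is a faithful simple module for $H=H_1\times H_2$, with the alternating form $b=b_1\otimes b_2$. Let $B=\bigoplus B_v$ be the twisted group algebra of $V$ with commutator form $(-1)^b$. Let $G$ consist of all automorphisms of $B$ which permute the $B_v$ as some element of $H$ does. Then $G/X\cong H$, where $X=\Irr(V)$ is the unique minimal normal subgroup. So $B$ is quasi-primitive, and $X$ is its only ramified factor.

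Let $h=(h_1,h_2)$ be a $2$-element of $H$. Then $h_2^2=1$, so $C_V(h^2)=C_{V_1}(h_1^2)\otimes V_2$. On this space $v\mapsto b(v,vh)$ is additive. It vanishes on pure tensors, since $h_1$ is not reversing. So $h$ is not reversing, and Lemma \ref{powers}(2) gives condition (2).

Suppose $B$ had character $(1_U)^G$. This character has degree $\abs X$ and vanishes on $X\setminus\{1\}$. So $U$ is a complement to $X$, and we may identify it with $H$. For $0\neq y\in V_2$, the subspace $V_1\otimes y$ is totally isotropic. The homomorphisms $V_1\to B^\times$, $x\mapsto T_{x,y}$, with $T_{x,y}\in B_{x\otimes y}$ therefore form a torsor under $\Irr(V_1)$, on which $H_1$ acts. This defines a class $c\in H^1(H_1,\Irr(V_1))$. The class is independent of $y$, because $H_2$ commutes with $H_1$ and is transitive on the vectors $y$.

Take non-zero $y,y',y''$ with sum zero. Then $Q(x)=T_{x,y}T_{x,y'}T_{x,y''}$ is a scalar $\pm1$, and
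$$Q(x)Q(x')=(-1)^{b_1(x,x')b_2(y,y')}Q(x+x').$$
So the torsor of all functions satisfying this equation has class $3c=c$. If we choose $b_2(y,y')=0$, it has the fixed point $Q=1$, and $c=0$. If we choose $b_2(y,y')=1$, it has no $H_1$-fixed point, and $c\neq0$. This contradiction shows that the character of $B$ is not a permutation character. The central extension of Section 3 now supplies $\chi$.
\end{ex}

\end{document}
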